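# Rees algebras and the (log) cotangent complex of valued fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maex computed the integral cotangent and log cotangent complexes of simple extensions of real-valued fields from MacLane–Vaquié chains. He deduced a logarithmic version of the Gabber–Ramero vanishing theorem, and formulas for differents and related invariants. We give a short proof of all his main results. On Rees algebras, the log cotangent complex becomes an ordinary one, and every augmentation is given by the single linear equation $X=\phi$. Our proof of the vanishing theorem works in every rank and does not use the MacLane–Vaquié classification.

## 1. Introduction

### 1.1. Previous work and what is new

Gabber and Ramero proved the non-logarithmic half of Theorem A below [GR, §§6.3, 6.5]. Key polynomials were used by Nart [N1] to compute differents in the discrete case, and by Novacoski and Spivakovsky [NS] to compute the differentials of pure extensions. Maex [M] proved Theorems A, B and C for real valuations. Together they comprise his central computation [M, Theorems 3.3.6 and 3.5.7] and every entry in his table of main results. He reports that an unreleased manuscript of Hübner and Temkin also proves his vanishing theorem. I have not seen that manuscript.

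Maex works with unit balls and divides augmentations into four cases. In each case he constructs complete intersection presentations, computes their Jacobians, and checks that content commutes with their colimit. Limit augmentations and log structures then need further computations.

The new contribution is the proof. One computation, Proposition 2, treats ordinary and limit augmentations together, for all value groups. Two general comparison lemmas transfer it to both cotangent complexes. This also removes the rank one hypothesis from the logarithmic vanishing theorem, as anticipated in [M, §1.6]. No result of [M] or [GR] is used.

The Rees algebra of a valuation is Teissier's valuation algebra [Te]. Reducing a log cotangent complex to an ordinary one is in the spirit of Olsson [O]. The multiplicativity argument in Proposition 5 goes back to MacLane and Vaquié (see [N2]). The notions of step and scalable ring are Maex's.

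### 1.2. Statements

Fix a totally ordered abelian group $\Gamma\ne0$ containing all values under consideration. A *semivaluation* $v:A\to\Gamma\cup\{\infty\}$ satisfies the axioms of a valuation but may be infinite on nonzero elements. Morphisms of semivalued rings are ring maps that do not decrease values. They preserve the values of units.

Put $A^\circ=\{v\ge0\}$ and $M_A=A^\times\cap A^\circ$. We write $\mathbb L^{\log}_{B^\circ/A^\circ}$ for Gabber's cotangent complex of $(A^\circ,M_A)\to(B^\circ,M_B)$, and $\Omega^{\log}$ for its $H_0$.

**Theorem A.** *Let $L/K$ be an extension of valued fields of any rank, and let $C$ be $\mathbb L_{L^\circ/K^\circ}$ or $\mathbb L^{\log}_{L^\circ/K^\circ}$. Then $H_i(C)=0$ for $i\ge2$, and $H_1(C)$ is torsion-free with $H_1(C)\otimes L=H_1(\mathbb L_{L/K})$. In particular, $H_1(C)=0$ if and only if $L/K$ is separable, and $H_1(C)$ has rank one for a simple inseparable extension.*

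For the other two theorems, $\Gamma=\mathbb R$ and $K$ is nontrivially valued. We recall the standard constructions of semivaluations on $K[T]$ extending $v_K$ [N2, Lemma 1.2, Proposition 2.1, §3]. A *$\phi$-expansion* is an expression $\sum a_k\phi^k$ with $\deg a_k<\deg\phi$.

**Ordinary augmentations.** A key polynomial $\phi$ for a valuation $v$ is monic and satisfies
$$v\Big(\sum a_k\phi^k\Big)=\min_k v(a_k\phi^k)\tag{1}$$
on $\phi$-expansions. For $v(\phi)\le\mu\le\infty$, the formula $\min_k(v(a_k)+k\mu)$ defines a semivaluation $[v,\phi,\mu]$. Its *step* is $\mu-v(\phi)$. The same formula defines the Gauss valuation $[v_K,\phi_0,\mu_0]$, for $\phi_0$ monic linear and $\mu_0$ finite.

**Continuous families.** These are families $u_i=[v,\psi_i,\gamma_i]$, indexed by a totally ordered set without maximum. The $\psi_i$ have equal degrees, the $\gamma_i$ strictly increase, and $u_j=[u_i,\psi_j,\gamma_j]$ is an ordinary augmentation for $i<j$. Expanding $\psi_i$ and $\psi_j$ in each other shows that $v(\psi_i)=v(\psi_j)$ and $u_i(\psi_j)=\gamma_i$ for $i\le j$. Put $\sigma_i=\gamma_i-v(\psi_i)$. A polynomial is *stable* if its values under the $u_i$ are eventually constant. If all polynomials are stable, the *stable limit* $\lim u_i$ counts as an augmentation of $v$ of step $\sup\sigma_i$.

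**Limit augmentations.** Let $\phi$ be a monic unstable polynomial of least degree, with $\deg\phi>\deg\psi_i$, and let $\sup u_i(\phi)\le\mu\le\infty$. The formula $\min_k(\lim_i u_i(a_k)+k\mu)$ defines a semivaluation. This augmentation of $v$ has step $\sup\sigma_i+\lim_i(\mu-u_i(\phi))$.

A *chain* from $v_0$ to $u$ is a sequence of augmentations $v_0\le v_1\le\cdots$ with last term, or stable limit, $u$. A stable limit may occur only at the end. The step of the chain is the sum of the steps. Its *keys* are all the $\phi$ and $\psi_i$ that occur. It is *$w$-optimal* if always $\mu=w(\phi)$ and $\gamma_i=w(\psi_i)$.

For any $\Gamma$, call $(A,v)$ *scalable* if for each $b\neq0$ and each $\gamma\le v(b)$ in $\Gamma$ there is a unit $a$ with $\gamma\le v(a)\le v(b)$. Fields are scalable. In the present real-valued setting, a $K$-algebra is scalable exactly when every finite value is the value of a unit. Let $\epsilon_A$ be the least positive element of $v(A^\times)$, or $0$ if there is none. The *content* of a module, a real-valued length, is recalled in §2.

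Fix an extension $L/K$ and $x\in L$, and put $w(g)=v_L(g(x))$ for $g\in K[T]$. Every semivaluation extending $v_K$ arises in this way.

**Theorem B.** *Consider a chain of step $s$ from $v$ to $u\le w$. Let $A=(S^{-1}K[T],v)$ and $B=(S'^{-1}K[T],u)$ be scalable, where $S\subset S'$, $v=w<\infty$ on $S$, and $u=w<\infty$ on $S'$. Then*
$$\mathbb L^{\log}_{B^\circ/A^\circ}\otimes^{\mathbf L}L^\circ\qquad\text{and}\qquad\mathbb L_{B^\circ/A^\circ}\otimes^{\mathbf L}L^\circ$$
*are concentrated in degree $0$, with contents $s$ and $s+\epsilon_A-\epsilon_B$ respectively.*

Now let $L=K(x)$. The invariants computed in [M] are the following.

- The *(log) discrepancy* of $\omega$ is the content of $(\Omega^{(\log)}_{B^\circ/K^\circ}\otimes L^\circ)/L^\circ\omega$, where $B=(K[T]_{\ker w},w)$.
- For transcendental $x$, the *Kähler valuation* is determined by $\operatorname{kv}(dT)=\sup_{g\ne0}(w(g)-w(g'))$. The *absolute log different* $\mathfrak d^{\rm abs}(w)$ is the content of the torsion of $\Omega^{\log}_{L^\circ/K^\circ}$.
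- For algebraic $x$, the *(log) different* $\mathfrak d^{(\log)}$ is the content of $\Omega^{(\log)}_{L^\circ/K^\circ}$.

**Theorem C.** *Consider a $w$-optimal chain of step $s$ from $v_0=[v_K,\phi_0,\mu_0]$ to $w$.*

**(a)** *If $\mu_0=v_K(\theta)$ with $\theta\in K^\times$, then $d(\phi_0/\theta)$ has log discrepancy $s$ and discrepancy $s+\epsilon_K-\epsilon_L$. If $\mu_0=w(\phi_0)$, then $\operatorname{dlog}\phi_0$ has log discrepancy $s$.*

**(b)** *Let $x$ be transcendental and $\mu_0=w(\phi_0)$. Put $\kappa=\sup(w(\phi)-w(\phi'))$, where $\phi$ runs over $\phi_0$ and the keys. Then $\operatorname{kv}(dT)=\kappa$. If $s<\infty$, then $\mathfrak d^{\rm abs}(w)=s+\mu_0-\kappa$.*

**(c)** *If $s=\infty$ in (b), then the chain is infinite or ends with the stable limit of a continuous family. Let $w_j$ be the terms of the chain or of that family, respectively. Each $\mathfrak d^{\rm abs}(w_j)$ is given by (b), and these numbers are nondecreasing with limit $\mathfrak d^{\rm abs}(w)$.*

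**(d)** *Let $x$ have minimal polynomial $f\in K^\circ[T]$, and let $v_0=[v_K,T,0]$. Suppose the last augmentation, from $v$ to $w$, has $\phi=f$ and $\mu=\infty$. Let $s'$ be the step of the chain up to $v$. If this augmentation is ordinary, then*
$$\mathfrak d^{\log}=s'-v(f)+v(f').$$
*If it is a limit augmentation with $\sigma_i\to\infty$ (the "almost stable" case), then*
$$\mathfrak d^{\log}=s'+\sigma_i-u_i(f)+u_i(f')\quad\text{for all large }i.$$
*In both cases $\mathfrak d=\mathfrak d^{\log}+\epsilon_K-\epsilon_L$.*

## 2. Standard tools

**Cotangent complexes** [I]. We use transitivity triangles, compatibility with filtered colimits and localization, and the computation for polynomial rings. If $J$ is generated by a regular sequence, then $\mathbb L_{(R/J)/R}=J/J^2[1]$, and the connecting map to differentials is $\pm d$. A field extension is separable if and only if $H_1(\mathbb L_{L/K})=0$ [St, Tag 0322].

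**Gabber's complex** ([O, §8]; see also [H, §2]). It also has transitivity triangles and commutes with filtered colimits. We need two further facts.

- **(L1)** It depends only on the associated log structures, and it equals the ordinary complex for a strict morphism [O, 8.16, 8.17].
- **(L2)** Let $M\subset N$ be integral monoids with $\mathbb Z[N]$ flat over $\mathbb Z[M]$ and $G=N^{\rm gp}/M^{\rm gp}$ torsion-free. If $R'=R\otimes_{\mathbb Z[M]}\mathbb Z[N]$, then $\operatorname{dlog}$ identifies $\mathbb L_{(R',N)/(R,M)}$ with $R'\otimes_{\mathbb Z}G$ in degree $0$. This is [O, 8.23] with flat base change [H, 2.2, 2.4].

**Content** [T, §2.6]. Over a real valuation ring $V$, the content of a finite sum $\bigoplus V/a_iV$ is $\sum v(a_i)$. The content of any module is the supremum over its finitely presented subquotients. It is additive in short exact sequences [T, Theorem 2.6.7].

Directly from the definition, content is continuous along directed unions and $\operatorname{cont}(V/I)=\inf v(I)$. It is therefore unchanged by extension of valuation rings: such extensions are flat, so unions and additivity reduce the claim to cyclic modules.

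## 3. The computation

In §§3–5 the group $\Gamma$ is arbitrary. The *Rees algebra* of $(A,v)$ is the graded subring
$$\mathcal R_A=\mathcal R_v=\bigoplus_{\gamma\in\Gamma}\{a\in A:v(a)\ge\gamma\}\,t^{-\gamma}$$
of the group ring $A[t^\Gamma]$. It contains $t^\gamma$ for $\gamma\ge0$. Three properties are immediate.

- We have $v\le u$ if and only if $\mathcal R_v\subset\mathcal R_u$.
- Inverting an element $a\in A$ of finite value amounts to inverting $at^{-v(a)}$ in $\mathcal R_A$.
- The Gauss extension $\sum a_kX^k\mapsto\min(v(a_k)+k\gamma)$ has as its Rees algebra the polynomial ring $\mathcal R_v[Xt^{-\gamma}]$.

Give $E=\operatorname{Frac}L[t^\Gamma]$ the Gauss valuation $\sum a_\gamma t^\gamma\mapsto\min(v_L(a_\gamma)+\gamma)$. Its valuation ring $O$ contains $\mathcal R_L$ and is faithfully flat over $L^\circ$. For ring maps $R\to R'\to O$, put
$$D(R'/R)=\mathbb L_{R'/R}\otimes^{\mathbf L}_{R'}O.$$

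Call a subring $R\subset A[t^\Gamma]$ *admissible* if each finite subset of $R$ lies in some $\mathcal R_v\subset R$, with $v$ a semivaluation on $A$. Admissible rings are graded, and directed unions of them are admissible. For $g\in A$, put
$$I_R(g)=\bigcup_{gt^{-\gamma}\in R}t^{-\gamma}O\ \subset E.$$

**Lemma 1.** *Let $A$ be a domain, and let $A\to L$ be a ring map killing $g\neq0$. Let $R\subset A[t^\Gamma]$ be admissible and map into $O$. Let $\bar R$ be its image in $(A/g)[t^\Gamma]$. Then $D(\bar R/R)=I_R(g)[1]$, with $t^{-\gamma}$ corresponding to the relation $gt^{-\gamma}$.*

*Proof.* A nonzero homogeneous element $ght^{-\delta}$ of the kernel of $R\to\bar R$ lies in some $\mathcal R_v\subset R$. Since $v(g)+v(h)\ge\delta$, it factors in $\mathcal R_v$ as $(gt^{-\gamma})(ht^{\gamma-\delta})$ for some $\gamma$. So the kernel is the increasing union of the principal ideals $gt^{-\gamma}R$ with $gt^{-\gamma}\in R$. Each is generated by a non-zero-divisor and contributes $t^{-\gamma}O[1]$. Pass to the colimit. ∎

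**Proposition 2.** *Let $u\le w$ be a semivaluation on $K[T]$, let $\phi$ be nonconstant, and let $R\subset\mathcal R_u$ be admissible. Suppose that*

1. *$u(\sum a_k\phi^k)=\min_k u(a_k\phi^k)$ for all $\phi$-expansions;*
2. *$R$ contains every $at^{-\gamma}\in\mathcal R_u$ with $\deg a<\deg\phi$.*

*Then $\mathcal R_u=R[\phi t^{-\gamma}:\gamma\le u(\phi)]$, and*
$$D(\mathcal R_u/R)=I_{\mathcal R_u}(\phi)/I_R(\phi),\quad\text{concentrated in degree }0.$$

*Proof.* By the first hypothesis, $\mathcal R_u$ is spanned by its elements of the form
$$a\phi^kt^{-\delta}=(at^{k\gamma-\delta})(\phi t^{-\gamma})^k,\qquad\deg a<\deg\phi.$$
Take $\gamma=u(\phi)$, or $\gamma$ large if $u(\phi)=\infty$. The first factor then lies in $R$ by the second hypothesis. This proves the first claim.

Thus $\mathcal R_u$ is the image modulo $X-\phi$ of
$$P=\bigcup_{\gamma\le u(\phi)}R[Xt^{-\gamma}]\ \subset K[T,X][t^\Gamma].$$
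Gauss extensions show that $P$ is admissible. As $P$ is a union of polynomial rings, $D(P/R)=I_{\mathcal R_u}(\phi)$, with $t^{-\gamma}$ corresponding to $d(Xt^{-\gamma})$.

Comparing coefficients of $X$, we see that $(X-\phi)t^{-\gamma}\in P$ if and only if $\phi t^{-\gamma}\in R$. Lemma 1 therefore gives $D(\mathcal R_u/P)=I_R(\phi)[1]$. For such $\gamma$ we have $d((X-\phi)t^{-\gamma})=d(Xt^{-\gamma})$ over $R$. So, up to sign, the connecting map for $R\to P\to\mathcal R_u$ is the inclusion $I_R(\phi)\subset I_{\mathcal R_u}(\phi)$. ∎

## 4. Two comparisons

Let $A\to B\to L$ be morphisms of scalable rings. Put
$$C=\mathbb L_{B^\circ/A^\circ}\otimes^{\mathbf L}L^\circ,\qquad C^{\log}=\mathbb L^{\log}_{B^\circ/A^\circ}\otimes^{\mathbf L}L^\circ.$$

**Lemma 3.** $C^{\log}\otimes_{L^\circ}O\simeq D(\mathcal R_B/\mathcal R_A)$.

*Proof.* Consider the monoid $N_A=\{at^{-\gamma}:a\in A^\times,\ v(a)\ge\gamma\}$. Each nonempty graded piece is an increasing union of free $M_A$-sets $at^{-\gamma}M_A$. Hence $\mathbb Z[N_A]$ is flat over $\mathbb Z[M_A]$, and scalability gives
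$$A^\circ\otimes_{\mathbb Z[M_A]}\mathbb Z[N_A]=\mathcal R_A.$$
Also $N_A^{\rm gp}/M_A^{\rm gp}=t^\Gamma$. The same holds for $B$. Consider the square of prelog rings
$$\begin{array}{ccc}U=(A^\circ,M_A)&\longrightarrow&V=(B^\circ,M_B)\\ \downarrow&&\downarrow\\ U'=(\mathcal R_A,N_A)&\longrightarrow&V'=(\mathcal R_B,N_B),\end{array}$$
and tensor all cotangent complexes with $O$. By (L2), the composite
$$\mathbb L_{U'/U}\to\mathbb L_{V'/U}\to\mathbb L_{V'/V}$$
is the identity of $O\otimes_{\mathbb Z}\Gamma$, since it preserves each $\operatorname{dlog}t^\gamma$. So the cone of the first arrow is isomorphic to the fibre of the second. That is, $\mathbb L_{V'/U'}\simeq\mathbb L_{V/U}$ over $O$.

Finally, $N_A=N_A^\times\times t^{\Gamma_{\ge0}}$, and likewise for $B$. Thus $U'\to V'$ is strict, and (L1) applies. ∎

**Lemma 4.** *There is a map $C\to C^{\log}$ that is injective on $H_i$ for $i\ge1$ and becomes an isomorphism over $L$. If $\Gamma=\mathbb R$ and $H_1(C^{\log})=0$, then*
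$$\operatorname{cont}H_0(C)=\operatorname{cont}H_0(C^{\log})+\epsilon_A-\epsilon_B.$$

*Proof.* We first recall a classical consequence of Perron's algorithm: finitely many positive elements of an ordered group lie in a monoid generated by linearly independent positive elements.

To see this, choose a basis of positive elements $e_k$ for the group they generate. Suppose one of the given elements $\sum n_ke_k$ has a negative coefficient. Take $n_i>0$ largest and $n_j<0$ smallest, and replace the larger of $e_i,e_j$ by their positive difference. The monoid grows, and one of $n_i,n_j$ is replaced by $n_i+n_j$, which lies strictly between them. Either $\max n_k-\min n_k$ drops, or it is unchanged and fewer coefficients are extreme. So the process stops, and we can treat the given elements in turn.

Consequently $M_A$ is a directed union of monoids $M_A^\times\times y_1^{\mathbb N}\times\dots\times y_r^{\mathbb N}$. Each defines the same log structure as $\mathbb N^r$. Factor $A^\circ\to(A^\circ,\mathbb N^r)$ through $(A^\circ[Y_1,\dots,Y_r],\mathbb N^r)$. The relations $Y_k-y_k$ form a regular sequence, with differentials $y_k\operatorname{dlog}y_k$. The $y_k$ are nonzero in $L$, so over $L^\circ$ the cotangent complex is $\bigoplus L^\circ/y_k$ in degree $0$. Passing to the colimit,
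$$Q_A:=\mathbb L_{(A^\circ,M_A)/A^\circ}\otimes^{\mathbf L}L^\circ$$
is a torsion module in degree $0$.

If $\Gamma=\mathbb R$, then $\operatorname{cont}Q_A=\epsilon_A$. When $v(A^\times)$ is cyclic, this is the computation above with $r\le1$. Otherwise each $m\in M_A$ is a product of elements of $M_A$ of arbitrarily small value. The module $Q_A$ is generated by the $\operatorname{dlog}m$, and $m\operatorname{dlog}m=0$. So it is killed by the non-principal maximal ideal of $L^\circ$, and its content is $0$.

Put $Z=\mathbb L_{(B^\circ,M_B)/A^\circ}\otimes^{\mathbf L}L^\circ$. All the claims now follow from the long exact sequences of the transitivity triangles
$$C\to Z\to Q_B,\qquad Q_A\to Z\to C^{\log}.\qquad∎$$

## 5. Proof of Theorem A

**Proposition 5.** *For every $x\in L$, the complex $D(\mathcal R_w/\mathcal R_K)$ is concentrated in degree $0$.*

*Proof.* Consider the admissible rings $R$ with $\mathcal R_K\subset R\subset\mathcal R_w$ for which $D(R/\mathcal R_K)$ is concentrated in degree $0$. The polynomial ring $\mathcal R_K[Tt^{-\gamma}]$, with $\gamma\le w(T)$, is one. By Zorn's lemma there is a maximal one, $R$.

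Suppose $R\ne\mathcal R_w$. Choose $\phi t^{-\mu}\in\mathcal R_w\setminus R$ with $m=\deg\phi\ge1$ minimal. On $\phi$-expansions define
$$u\Big(\sum a_k\phi^k\Big)=\min_k(w(a_k)+k\mu).$$
If $\mathcal R_v\subset R$, then $v\le w$ and $v(\phi)<\mu$, so $v\le u\le w$. It suffices to show that $u$ is multiplicative. For then Proposition 2 applies to $R\subsetneq\mathcal R_u$ and contradicts maximality.

First, $w$ is finite on nonzero $a$ of degree $<m$. Otherwise, divide $\phi=qa+r$. Then $w(r)=w(\phi)$, and minimality of $m$ gives
$$\phi t^{-\mu}=(qt^{-\gamma})(at^{\gamma-\mu})+rt^{-\mu}\in R$$
for any $\gamma\le w(q)$, a contradiction.

Next, let $a,b$ be nonzero of degree $<m$, and let $ab=q\phi+r$ be the $\phi$-expansion. We claim that
$$w(r)=w(ab)<w(q)+\mu.\tag{2}$$
We may assume $q\ne0$. By minimality of $m$ and admissibility, there is $\mathcal R_v\subset R$ with $v=w$ on $a,b,q,r$. Then
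$$w(ab-r)\ge w(q)+\mu>v(q\phi)\ge\min(w(ab),w(r)),$$
which forces (2).

Finally, take nonzero expansions $g=\sum a_k\phi^k$ and $h=\sum b_l\phi^l$, and expand $a_kb_l=q_{kl}\phi+r_{kl}$. By (2), each term $q_{kl}\phi^{k+l+1}$ has $u$-value greater than $u(g)+u(h)$, and each term $r_{kl}\phi^{k+l}$ has $u$-value at least $u(g)+u(h)$. Let $k_0,l_0$ be the least indices attaining $u(g),u(h)$. Among the terms contributing to $\phi^{k_0+l_0}$, exactly one has value $u(g)+u(h)$, namely $r_{k_0l_0}\phi^{k_0+l_0}$. Hence $u(gh)=u(g)+u(h)$. ∎

*Proof of Theorem A.* Call a complex *good* if $H_i=0$ for $i\ge2$ and $H_1$ is torsion-free. Good complexes are closed under extensions and filtered colimits.

If $x$ is transcendental, then $\mathcal R_{K(x)}$ is a localization of $\mathcal R_w$. If $x$ has minimal polynomial $f$, then $D(\mathcal R_{K(x)}/\mathcal R_w)=I_{\mathcal R_w}(f)[1]$ by Lemma 1, and this is good. In both cases Proposition 5 shows that $D(\mathcal R_{K(x)}/\mathcal R_K)$ is good.

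The same holds with any intermediate field in place of $K$. Towers and a filtered colimit then show that $D(\mathcal R_L/\mathcal R_K)$ is good. By Lemma 3 and faithful flatness, $\mathbb L^{\log}_{L^\circ/K^\circ}$ is good. By Lemma 4, so is $\mathbb L_{L^\circ/K^\circ}$, and both become $\mathbb L_{L/K}$ over $L$. ∎

## 6. Proof of Theorem B

From now on $\Gamma=\mathbb R$. We first record an estimate for a limit augmentation. Fix $j$, take the $\psi_j$-expansion $\phi=\sum a_k\psi_j^k$, and put $c_k=v(a_k\psi_j^k)$. By (1),
$$v(\phi)=\min_k c_k,\qquad u_i(\phi)=\min_k(c_k+k\sigma_i)\quad(i\le j).\tag{3}$$
The second minimum is attained at some $k\ge1$. Otherwise $u_l(\phi)=v(a_0)$ for all $l\ge i$, and $\phi$ would be stable. Therefore
$$v(\phi)+\sigma_i\le u_i(\phi)\le v(\phi)+\sigma_i\deg\phi.\tag{4}$$

Say that $R\subset R'$ *has length* $\ell$ if $D(R'/R)$ is concentrated in degree $0$ and has content $\ell$. For a tower of two such inclusions, the transitivity triangle is a short exact sequence, so lengths add. For an increasing family of rings with such inclusions, the modules form an increasing union, so the length of the union is the supremum of the lengths.

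**Proposition 6.** *For a chain of step $s$ from $v$ to $u\le w$, the inclusion $\mathcal R_v\subset\mathcal R_u$ has length $s$.*

*Proof.* The Rees algebra of a stable limit is the union of the Rees algebras. So it suffices to treat one augmentation.

For an ordinary augmentation, Proposition 2 with $R=\mathcal R_v$ gives length $\mu-v(\phi)$. It follows that, for a continuous family, $\mathcal R_v\subset R:=\bigcup\mathcal R_{u_i}$ has length $\sup\sigma_i$. This settles stable limits.

For a limit augmentation, apply Proposition 2 to this $R$. If the $u_i(\phi)$ are bounded, it adds the length $\mu-\sup u_i(\phi)$, as required. If they are unbounded, then $\sup\sigma_i=\infty$ by (4), so the total length and the step are both infinite. ∎

*Proof of Theorem B.* By localization, $D(\mathcal R_B/\mathcal R_A)=D(\mathcal R_u/\mathcal R_v)$. Apply Proposition 6 and Lemmas 3 and 4. ∎

**Remark.** The statements of [M, Theorems 3.3.6 and 3.5.7] include two side assertions, which are immediate.

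First, $S'$ may be generated by $S$ and the keys of finite value of a $w$-optimal chain. Indeed $u=w$ on these elements. The ring $B$ is scalable because every finite value of $u$ is a sum of a value of $v$ and values of keys.

Second, let $u=w$ have kernel $(f)\neq0$, and give $B^\circ$ the *boundary* log structure $B[1/f]^\times\cap B^\circ$. Then $(d,\operatorname{dlog})=(0,\operatorname{ord}_f)$ is a log derivation into $L^\circ$ over $(A^\circ,M_A)$. So the log differentials, tensored with $L^\circ$, surject onto $L^\circ$ and have infinite content.

## 7. Proof of Theorem C

**(a)** Apply Theorem B with $B=K[T]_{\ker w}$. In the first case take $A=(K[T],v_0)$. Then $A^\circ=K^\circ[\phi_0/\theta]$, and both modules $\Omega^{(\log)}_{A^\circ/K^\circ}$ are generated by $d(\phi_0/\theta)$.

In the second case take $A=(K[\phi_0^{\pm1}],v_0)$. Then $M_A$ consists of monomials and spans $A^\circ$, so $\Omega^{\log}_{A^\circ/K^\circ}$ is generated by $\operatorname{dlog}\phi_0$. In each case the module defining the discrepancy is $\Omega^{(\log)}_{B^\circ/A^\circ}\otimes L^\circ$. This proves (a).

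For the remaining parts, consider a chain of step $s_u$ from $v_0$ to $u\le w$, and put $D_u=D(\mathcal R_u/\mathcal R_K)$. The ring $\mathcal R_{v_0}$ is polynomial over $\mathcal R_K$ in $\phi_0t^{-\mu_0}$. By Proposition 6, $D_u$ is a module, $e=d(\phi_0t^{-\mu_0})$ is a non-torsion element of it, and
$$\operatorname{cont}(D_u/Oe)=s_u.\tag{5}$$
Prolonging the chain gives injections between these modules.

**(b)** The derivation $gt^{-\gamma}\mapsto g'(x)t^{-\gamma}$ induces a linear map $\partial:D_u\to E$ with $\partial e=t^{-\mu_0}$. Suppose the chain to $u$ is $w$-optimal. By Proposition 2, $\mathcal R_u$ is generated over $\mathcal R_K$ by the $\phi t^{-w(\phi)}$, where $\phi$ runs over $\phi_0$ and the keys. Hence the infimum of the values on $\partial D_u$ is $-\kappa_u$, where $\kappa_u=\sup(w(\phi)-w(\phi'))$ over these $\phi$.

For $u=w$, the image is also spanned by all the $g'(x)t^{-w(g)}$. This gives $\operatorname{kv}(dT)=\kappa$.

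If $s_u<\infty$, then $D_u$ has rank one by (5), so $\ker\partial$ is its torsion. The exact sequence
$$0\to(D_u)_{\rm tor}\to D_u/Oe\to\partial D_u/t^{-\mu_0}O\to0$$
gives
$$\operatorname{cont}(D_u)_{\rm tor}=s_u+\mu_0-\kappa_u.\tag{6}$$
By Lemma 3 and flatness, $\mathfrak d^{\rm abs}(w)=\operatorname{cont}(D_w)_{\rm tor}$. This proves (b).

**(c)** All the $\mu$ are finite, so by (4) ordinary and limit augmentations have finite steps. This gives the stated alternative, and shows that the truncated chain ending at $w_j$ has finite step. That chain is both $w$-optimal and $w_j$-optimal. Since $D_w$ is the increasing union of the $D_{w_j}$, the contents of their torsion submodules increase to $\mathfrak d^{\rm abs}(w)$.

It remains to identify (6), for $u=w_j$, with the formula in (b) for $\mathfrak d^{\rm abs}(w_j)$. Discard augmentations of step zero from the truncated chain. For each key $\phi$, the derivative $\phi'$ has smaller degree, so the defining formulas give valuations $\rho<\rho'\le w_j$ with $\rho(\phi')=\rho'(\phi')$. We use the standard fact that $\rho<\rho'\le w$ and $\rho(g)=\rho'(g)$ imply $\rho(g)=w(g)$ [N2, Corollary 2.5(2)]. It gives $w_j(\phi')=w(\phi')$, so the two formulas agree.

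**(d)** If $f'=0$, then $\Omega_{L/K}\neq0$ and both sides of each formula are infinite. Assume $f'\ne0$. The relation between $\mathfrak d$ and $\mathfrak d^{\log}$ follows from Theorem A and Lemma 4.

In the ordinary case, let the family $(u_i)$ consist of $v$ alone, with $\sigma_i=0$. In both cases put
$$D_i=D_{u_i},\qquad F_i=ft^{-u_i(f)},\qquad W_i=D_i/O\,dF_i.$$
On each polynomial of degree $<\deg f$, the $u_i$ eventually agree with $w$. So $\mathcal R_L$ is the image of $\bigcup\mathcal R_{u_i}$ modulo $f$. Lemmas 1 and 3 give
$$\Omega^{\log}_{L^\circ/K^\circ}\otimes O=\operatorname{colim}W_i.$$
Here $e=dT$ and $t^{u_i(f)}dF_i=f'(x)e$. By (5) and additivity,
$$\operatorname{cont}W_i=s'+\sigma_i+w(f')-u_i(f).\tag{7}$$
This settles the ordinary case.

In the limit case, it suffices to show that $W_i\to W_j$ is an isomorphism whenever $i<j$ and $\sigma_i>s'+w(f')$. Use (3) for the $\psi_j$-expansion $f=\sum a_k\psi_j^k$. All $c_k\ge v(f)\ge0$. Since (7) is nonnegative, $u_i(f)<2\sigma_i$. So the minimum in (3) is attained at no $k\ge2$, and hence is attained at $k=1$. The same holds for $u_j(f)$. In particular,
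$$F_i=t^{\sigma_j-\sigma_i}F_j.$$

By Proposition 2, $D_j/D_i\simeq O/t^{\sigma_j-\sigma_i}O$, generated by $dY$ for $Y=\psi_jt^{-\gamma_j}$. Write $F_j=\sum b_kY^k$, with $b_k=a_kt^{k\gamma_j-u_j(f)}\in\mathcal R_v$. Since $w(a_k)=v(a_k)$, the value of $b_k$ in $O$ is $c_k+k\sigma_j-u_j(f)$. This is zero for $k=1$ and positive for $k\ge2$. So $dF_j$ also generates $D_j/D_i$. Consequently
$$D_j=D_i+O\,dF_j,\qquad D_i\cap O\,dF_j=O\,dF_i,$$
and $W_i\to W_j$ is an isomorphism. ∎
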